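\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title[A short proof for the partial data Calder\'on problem]
{A short proof of uniqueness in the partial data Calder\'on problem
for conductivities with $3/2$ derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Krupchyk and Uhlmann: in
dimensions $n\ge 3$, a conductivity with essentially $3/2$ derivatives in $L^2$ is
determined by the Dirichlet--to--Neumann map measured near the part of the boundary
that faces an exterior point. The proof uses one Carleman estimate, obtained from
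the Rellich--Pohozaev identity, and one explicit amplitude. It needs no microlocal
analysis and no ray transform, and it replaces the hypothesis $C^{1,\delta}$ of the
original theorem by $C^1$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega$ is a bounded open subset of $\R^n$, $n\ge3$, whose boundary is
of class $C^2$ and has outer unit normal $\nu$. By a conductivity we mean a real
function $\gamma\in W^{1,\infty}(\Omega)$ which is positive on $\overline\Omega$.
Each $f\in H^{1/2}(\p\Omega)$ is the trace of a unique $u\in H^1(\Omega)$ with
$\div(\gamma\nabla u)=0$, and the Dirichlet--to--Neumann map is defined by
\[
\langle\Lambda_\gamma f,v|_{\p\Omega}\rangle=\int_\Omega\gamma\nabla u\cdot\nabla v\,dx,
\quad v\in H^1(\Omega).
\]
Thus $\Lambda_\gamma f=\gamma\p_\nu u|_{\p\Omega}$ when $u\in H^2(\Omega)$.

Calder\'on \cite{Cal} asked whether $\gamma$ can be recovered from $\Lambda_\gamma$.
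With data on the whole boundary, the answer is positive for $C^2$ conductivities by
\cite{SU}, for conductivities with about $3/2$ derivatives by \cite{Br,PPU}, and for
$C^1$ and Lipschitz conductivities by \cite{HT} and \cite{CR}. A range of H\"older
classes in dimension three is treated in the recent preprint \cite{Liu}.

For partial data and $C^2$ conductivities, measurements on roughly half of the
boundary were shown to suffice in \cite{BU}, and measurements near the front face
defined below in \cite{KSU}. The first of these results was extended to
$W^{\frac32+\delta,2n}$ in \cite{Kn} and to $C^1\cap H^{\frac32}$ in \cite{Zh}. The
second was extended to $W^{\frac32+\delta,2n}$ in \cite{Ro}, and then, by Krupchyk
and Uhlmann \cite{KU}, to $C^{1,\delta}\cap H^{\frac32}$ and to
$W^{1,\infty}\cap H^{\frac32+\delta}$. Uniqueness from an arbitrary boundary patch
has been announced in \cite{OA}, for smooth coefficients. Our purpose is to give an
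elementary proof of the theorem of \cite{KU}.

To state it, let $H^s(\Omega)$ denote the space of restrictions to $\Omega$ of
functions in $H^s(\R^n)$. Fix a point $x_0$ outside the closed convex hull of
$\Omega$, and an open subset $\widetilde F$ of $\p\Omega$ containing the front face
\[
F(x_0)=\{x\in\p\Omega:(x-x_0)\cdot\nu(x)\le0\}.
\]

\begin{thm}\label{thm_main}
Let $\gamma_1,\gamma_2$ be conductivities which agree on
$\p\Omega\setminus\widetilde F$, and suppose that one of the following holds:
\begin{itemize}
\item[(i)] $\gamma_1,\gamma_2\in C^1(\overline\Omega)\cap H^{\frac32}(\Omega)$, and
$\p_\nu\gamma_1=\p_\nu\gamma_2$ on $\p\Omega\setminus\widetilde F$;
\item[(ii)] $\gamma_1,\gamma_2\in W^{1,\infty}(\Omega)\cap H^{\frac32+\delta}(\Omega)$
for some $0<\delta<1/2$, and $\p_\nu\gamma_1=\p_\nu\gamma_2$ on $\p\Omega$ in the
sense of traces.
\end{itemize}
If
\begin{equation}\label{eq_data}
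\Lambda_{\gamma_1}f|_{\widetilde F}=\Lambda_{\gamma_2}f|_{\widetilde F}
\quad\text{for every } f\in H^{1/2}(\p\Omega),
\end{equation}
then $\gamma_1=\gamma_2$ in $\Omega$.
\end{thm}

\textbf{Remark 1.} This is \cite[Theorem 1.1]{KU}, except that (i) is assumed there
with $C^{1,\delta}$ in place of $C^1$. As pointed out in \cite{KU}, the H\"older
condition serves to extend the conductivities so that they agree outside $\Omega$.
We do not need such an extension.

\textbf{Remark 2.} No result on inverse problems is used in the proof. Apart from
elliptic regularity for the Laplacian and standard facts on Sobolev spaces and
$C^2$ domains, everything is proved below, including boundary determination.

We now explain the argument and how it differs from the earlier ones. As in
\cite{PPU,Kn}, the factor $\gamma_j^{-1/2}$ in the complex geometric optics
solutions is replaced by a regularization $m_j$. In \cite{Kn,Ro,KU} the two
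conductivities are regularized separately, so the regularizations differ on
$\p\Omega$. One then needs a Carleman estimate for functions with nonzero boundary
values, and must estimate all the boundary terms that it produces. This takes up
most of \cite{KU}. A simpler derivation of that Carleman estimate is given in
\cite{LL}, but the boundary terms remain. Three observations shorten the proof.

First, $m_1$ and $m_2$ can be chosen \emph{equal near $\p\Omega$}. The Carleman
estimate is then applied to a function which vanishes on $\p\Omega$ and whose normal
derivative vanishes on $\widetilde F$, so no boundary errors occur.

Second, we compare the energy pairings $\int\gamma_j\nabla v_j^+\cdot\nabla v_j^-$
of explicit \emph{approximate} solutions. The large parameter cancels identically
in the product of the gradients. Only one approximate solution has to be corrected
to an exact one, and no Carleman estimate in negative Sobolev norms is needed.

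Third, one amplitude suffices. It shows that the difference of the Schr\"odinger
potentials annihilates $\ell^{2-n}$ for an open set of affine functions $\ell$.
Analytic continuation to $\ell=1$ and Taylor's formula then show that it annihilates
all polynomials. This replaces the analytic microlocal arguments of
\cite{KSU,DKSU}, on which \cite{KU} relies, and the attenuated ray transform used in
\cite{Ro}.

The remaining ingredients are known. The phase and the transport equation come from
\cite{KSU,DKSU}; see also \cite{NS}. The Carleman estimate, the convexification of
its weight and its use for solvability also go back to these papers, and its use on
the unmeasured boundary goes back to \cite{BU}. The Fourier estimates for the
regularization are of the kind used in \cite{Zh,KU}. Our proof of boundary
determination is a compactness version of the energy comparison of \cite{KV}; see
also \cite{Al}. The Taylor expansion above is the classical proof that the
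Fantappi\`e transform is injective, see \cite{APS}, and the final energy argument is
the usual passage from potentials to conductivities, as in \cite{SU,Br}.

Section \ref{sec_CGO} introduces the approximate solutions, and Section
\ref{sec_BCE} proves the Carleman estimate. They are combined in Section
\ref{sec_identity} to give an integral identity, from which Theorem \ref{thm_main}
is deduced in Section \ref{sec_proof}. The regularizations are constructed in
Appendix \ref{app}.

\section{Approximate complex geometric optics solutions}\label{sec_CGO}

For a conductivity $\gamma$ and $\tau\in\R$, we write
\[
A=\nabla\log\gamma,\qquad
Pu=\gamma^{-1}\div(\gamma\nabla u)=\Delta u+A\cdot\nabla u,\qquad
\|u\|_\tau=\big\||x|^{-\tau}u\big\|_{L^2},
\]
and we write $A_j$, $P_j$ when $\gamma=\gamma_j$. The dot product is complex
bilinear. Constants $C$ do not depend on $\tau$.

Suppose that $\overline\Omega\subset\{x_n>0\}$. Let $x'=(x_2,\dots,x_n)$ and
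\[
z=x_1+i|x'|,\qquad a=x_n^{1-n/2}.
\]
Both functions are smooth and nonzero near $\overline\Omega$. Since
$\Delta z=i(n-2)/|x'|$ and $x'\cdot\nabla_{x'}a=(1-n/2)a$, we have
\begin{equation}\label{eq_eik}
|z|=|x|,\qquad \nabla z\cdot\nabla z=0,\qquad 2\nabla z\cdot\nabla a+a\Delta z=0.
\end{equation}

\begin{lem}\label{lem_CGO}
Let $m\in H^2(\Omega)$ be real, let $\tau$ be a positive integer, and set
$v^\pm=z^{\pm\tau}am$. Then
\begin{gather}
\nabla v^+\cdot\nabla v^-=|\nabla(am)|^2,\label{eq_product}\\
\|Pv^\pm\|_{\pm\tau}\le
C\big(\|m\|_{H^2(\Omega)}+\tau\|m-\gamma^{-1/2}\|_{H^1(\Omega)}\big),\label{eq_error}
\end{gather}
with $C$ independent of $m$.
\end{lem}

\begin{proof}
We have $\nabla v^\pm=z^{\pm\tau}(\nabla(am)\pm\tau am\,z^{-1}\nabla z)$, so
\eqref{eq_product} follows from $\nabla z\cdot\nabla z=0$. By \eqref{eq_eik},
\[
z^{\mp\tau}Pv^\pm=P(am)\pm\tau az^{-1}\nabla z\cdot(2\nabla m+mA).
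\]
The expression $2\nabla m+mA$ is linear in $m$ and vanishes for $m=\gamma^{-1/2}$.
This gives \eqref{eq_error}.
\end{proof}

\section{Boundary Carleman estimate}\label{sec_BCE}

We shall use Caccioppoli's inequality in the following form. Let $\gamma$ be a
conductivity on a bounded open set $G$, let $u\in H^1(G)$ with $Pu\in L^2(G)$, and
let $\zeta$ be a real Lipschitz function with $\zeta^2u\in H^1_0(G)$. Testing
$\div(\gamma\nabla u)=\gamma Pu$ against $\zeta^2\overline u$ and using the
Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq_Cacc}
\|\zeta\nabla u\|_{L^2}^2\le
C\big(\|u\nabla\zeta\|_{L^2}^2+\|\zeta u\|_{L^2}\|\zeta Pu\|_{L^2}\big),
\end{equation}
where $C$ depends only on $\sup\gamma/\inf\gamma$.

\begin{prop}\label{prop_Carleman}
Let $\gamma$ be a conductivity on a bounded open set $G$ with $C^2$ boundary, and
suppose that $0\notin\overline G$. If $\tau\in\R$ and $|\tau|$ is large, then
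\[
\tau^2\|u\|_\tau^2+\tau\int_{\p G}(x\cdot\nu)|x|^{-2\tau}|\p_\nu u|^2\,dS
\le C\|Pu\|_\tau^2
\]
for all $u\in H^2(G)\cap H^1_0(G)$ such that $\p_\nu u=0$ on
$\{x\in\p G:\tau x\cdot\nu<0\}$.
\end{prop}

\begin{proof}
We may take $u$ real. With $t=\log|x|$ and a constant $\lambda>0$ to be chosen, set
\[
\phi=\tau t-\frac{\lambda}{2}t^2,\qquad v=e^{-\phi}u,\qquad
Xv=x\cdot\nabla v+\frac{n-2}{2}v.
\]
Denoting $t$-derivatives by primes, we have
\[
e^{-\phi}\Delta u=\Delta v+|x|^{-2}(2\phi'Xv+kv),\qquad
k=(\phi')^2+\phi'',\qquad k'=-2\lambda\phi'.
\]
Multiply this by $2Xv$, and use the Rellich--Pohozaev identity and the product rule,
\begin{align*}
2\Delta v\,Xv&=\div\big(2(Xv)\nabla v-|\nabla v|^2x\big),\\
2|x|^{-2}kv\,Xv&=\div\big(|x|^{-2}kv^2x\big)-|x|^{-2}k'v^2.
\end{align*}
The two vector fields belong to $W^{1,1}(G)$, and on $\p G$ we have $v=0$ and
$\nabla v=(\p_\nu v)\nu$. Hence
\begin{equation}\label{eq_Poh}
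2\int_G e^{-\phi}\Delta u\,Xv\,dx
=\int_G\frac{\phi'}{|x|^2}\big(4(Xv)^2+2\lambda v^2\big)\,dx
+\int_{\p G}(x\cdot\nu)(\p_\nu v)^2\,dS.
\end{equation}

Let $|\tau|\ge1+2\lambda\sup_G|t|$, so that $|\phi'-\tau|\le|\tau|/2$ and
$\tau\phi'\ge\tau^2/2$. We multiply \eqref{eq_Poh} by $\tau$ and use
$2\tau e^{-\phi}\Delta u\,Xv\le|x|^2(e^{-\phi}\Delta u)^2+\tau^2|x|^{-2}(Xv)^2$, to
obtain
\begin{align*}
\lambda\tau^2\int_G\frac{v^2}{|x|^2}\,dx+\tau\int_{\p G}(x\cdot\nu)(\p_\nu v)^2\,dS
&\le\int_G|x|^2(e^{-\phi}\Delta u)^2\,dx\\
&\le C_0\Big(\|e^{-\phi}Pu\|_{L^2}^2+\tau^2\int_G\frac{v^2}{|x|^2}\,dx\Big).
\end{align*}
The last step follows from $\Delta u=Pu-A\cdot\nabla u$ and \eqref{eq_Cacc} with
$\zeta=e^{-\phi}$, for which $|\nabla\zeta|\le2|\tau|\zeta/|x|$. In particular,
$C_0$ is independent of $\lambda$, and we fix $\lambda=C_0+1$. The boundary
integrand $\tau(x\cdot\nu)(\p_\nu v)^2$ is nonnegative,
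$\p_\nu v=e^{-\phi}\p_\nu u$ on $\p G$, and $e^{-\phi}$ is comparable to
$|x|^{-\tau}$ uniformly in $\tau$. The estimate follows.
\end{proof}

By duality we obtain a solvability result.

\begin{prop}\label{prop_solve}
Let $0\notin\overline\Omega$ and let $\tau>0$ be large. For each $f\in L^2(\Omega)$
there is $r\in H^2(\Omega)$ with $Pr=f$ and
$\tau\|r\|_\tau+\|\nabla r\|_\tau\le C\|f\|_\tau$.
\end{prop}

\begin{proof}
Choose a shell $G=\{0<R_1<|x|<R_2\}$ containing $\overline\Omega$. Extend $\gamma$
to a positive Lipschitz function on $\overline G$, and extend $f$ by zero.
Proposition \ref{prop_Carleman}, applied with $-\tau$, gives
\[
\Big|\int_G\gamma f\psi\,dx\Big|\le C\tau^{-1}\|f\|_\tau\|P\psi\|_{-\tau},
\quad\psi\in C_0^\infty(G).
\]
By the Hahn--Banach theorem, there is $r\in L^2(G)$ with
$\|r\|_\tau\le C\tau^{-1}\|f\|_\tau$ and $\int_G\gamma rP\psi=\int_G\gamma f\psi$
for all such $\psi$. This means that
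$\Delta(\gamma r)=\div(r\nabla\gamma)+\gamma f\in H^{-1}(G)$. Thus
$r\in H^1_{\mathrm{loc}}(G)$ and $Pr=f$. Then
$\Delta r=f-A\cdot\nabla r\in L^2_{\mathrm{loc}}(G)$, so $r\in H^2(\Omega)$. The
bound for $\nabla r$ on $\Omega$ is \eqref{eq_Cacc} with $\zeta=\chi|x|^{-\tau}$,
applied on a neighborhood of the support of $\chi$, where $\chi\in C_0^\infty(G)$
equals $1$ on $\Omega$.
\end{proof}

\section{Integral identity}\label{sec_identity}

Suppose that for each large integer $\tau$ we are given real functions
$m_1,m_2\in H^2(\Omega)$, depending on $\tau$, such that
\begin{equation}\label{eq_m}
\begin{gathered}
m_1=m_2\quad\text{near }\p\Omega,\\
\|m_j\|_{H^2(\Omega)}+\tau\|m_j-\gamma_j^{-1/2}\|_{H^1(\Omega)}=o(\tau^{1/2}),
\quad\tau\to\infty.
\end{gathered}
\end{equation}
The neighborhood of $\p\Omega$ may depend on $\tau$. The following proposition is
the main step of the proof.

\begin{prop}\label{prop_identity}
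Assume that $\overline\Omega\subset\{x_n>0\}$ and that $x\cdot\nu>0$ on
$\p\Omega\setminus\widetilde F$. Let $\gamma_1,\gamma_2$ be conductivities which
agree on $\p\Omega$ and satisfy \eqref{eq_data} and \eqref{eq_m}. Then, with
$a=x_n^{1-n/2}$,
\begin{equation}\label{eq_identity}
\int_\Omega\gamma_1|\nabla(\gamma_1^{-1/2}a)|^2\,dx
=\int_\Omega\gamma_2|\nabla(\gamma_2^{-1/2}a)|^2\,dx.
\end{equation}
\end{prop}

\begin{proof}
Set $v_j^\pm=z^{\pm\tau}am_j$. By \eqref{eq_error} and \eqref{eq_m},
\begin{equation}\label{eq_quasi}
v_1^\pm=v_2^\pm\quad\text{near }\p\Omega,\qquad
\|P_jv_j^\pm\|_{\pm\tau}=o(\tau^{1/2}).
\end{equation}
Proposition \ref{prop_solve} gives a solution $u_2=v_2^++r_2\in H^2(\Omega)$ of
$P_2u_2=0$ with
\[
\tau\|r_2\|_\tau+\|\nabla r_2\|_\tau=o(\tau^{1/2}).
\]
Let $u_1\in H^1(\Omega)$ solve $P_1u_1=0$ with $u_1=u_2$ on $\p\Omega$, and write
$u_1=v_1^++r_1$. Since $u_1-u_2\in H^1_0(\Omega)$ has its Laplacian in $L^2(\Omega)$
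and $\p\Omega$ is $C^2$, we have $u_1-u_2\in H^2(\Omega)$, see
\cite[Theorem 8.12]{GT}.

Near $\p\Omega$, the function $w=r_1-r_2$ coincides with $u_1-u_2$. Hence $w=0$ on
$\p\Omega$, and $\p_\nu w=0$ on $\widetilde F$ by \eqref{eq_data}. Moreover,
\[
P_1w=P_2v_2^+-P_1v_1^+-(A_1-A_2)\cdot\nabla r_2,
\]
so that $\|P_1w\|_\tau=o(\tau^{1/2})$. We apply Proposition \ref{prop_Carleman} to
$w$, noting that $x\cdot\nu$ has a positive lower bound on the compact set
$\p\Omega\setminus\widetilde F$. It follows that
\begin{equation}\label{eq_w}
\|r_1\|_\tau\le\|w\|_\tau+\|r_2\|_\tau=o(\tau^{-1/2}),\qquad
\big\||x|^{-\tau}\p_\nu w\big\|_{L^2(\p\Omega)}=o(1).
\end{equation}

Now use \eqref{eq_product}, substitute $v_j^+=u_j-r_j$, and integrate by parts:
\begin{align*}
\int_\Omega\gamma_j|\nabla(am_j)|^2\,dx
&=\int_\Omega\gamma_j\nabla v_j^+\cdot\nabla v_j^-\,dx\\
&=\int_{\p\Omega}\gamma_j\big(v_j^-\p_\nu u_j-r_j\p_\nu v_j^-\big)\,dS
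+\int_\Omega\gamma_jr_jP_jv_j^-\,dx.
\end{align*}
The last integral is bounded by $C\|r_j\|_\tau\|P_jv_j^-\|_{-\tau}=o(1)$. On
$\p\Omega$, the functions $\gamma_j$, $r_j$, $v_j^-$ and $\p_\nu v_j^-$ do not
depend on $j$. Subtracting, we therefore get
\[
\int_\Omega\gamma_1|\nabla(am_1)|^2\,dx-\int_\Omega\gamma_2|\nabla(am_2)|^2\,dx
=\int_{\p\Omega}\gamma_1v_1^-\p_\nu w\,dS+o(1).
\]
Since $m_j\to\gamma_j^{-1/2}$ in $H^1(\Omega)$, the left hand side tends to the
difference of the two sides of \eqref{eq_identity}. For the same reason,
$|x|^\tau|v_1^-|=|am_1|$ is bounded in $L^2(\p\Omega)$, so the right hand side
tends to zero by \eqref{eq_w}.
\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{sec_proof}

\subsection{Boundary determination}

Let $d(x)=\operatorname{dist}(x,\p\Omega)$. On a neighborhood of $\p\Omega$ in
$\overline\Omega$, this function is $C^2$ and $|\nabla d|=1$, see
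\cite[Lemma 14.16]{GT}.

\begin{lem}\label{lem_boundary}
Let $\gamma_1,\gamma_2$ be conductivities satisfying \eqref{eq_data}, let $B$ be a
ball centered at a point of $\widetilde F$, and let $c>0$. Then the inequality
$\gamma_1-\gamma_2\ge cd$ cannot hold throughout $B\cap\Omega$.
\end{lem}

\begin{proof}
Suppose that it holds. Take a smaller concentric ball $B'$ with
$B'\cap\p\Omega\subset\widetilde F$. Let $V$ be the infinite dimensional space of
real solutions $u\in H^1(\Omega)$ of $P_1u=0$ whose trace $f$ is supported in
$B'\cap\p\Omega$. For $u\in V$, \eqref{eq_data} and Dirichlet's principle give
\[
\int_\Omega\gamma_1|\nabla u|^2\,dx=\langle\Lambda_{\gamma_1}f,f\rangle
=\langle\Lambda_{\gamma_2}f,f\rangle\le\int_\Omega\gamma_2|\nabla u|^2\,dx.
\]
Therefore
\[
\int_\Omega d\,|\nabla u|^2\,dx\le C\int_{\Omega\setminus B}|\nabla u|^2\,dx
\le C\int_\Omega u^2\,dx,
\]
where the second inequality is \eqref{eq_Cacc} with $\zeta=0$ on $B'$ and $\zeta=1$
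outside $B$.

Let $N$ be a $C^1$ vector field on $\overline\Omega$ which equals $\nabla d$ near
$\p\Omega$. For small $\varepsilon>0$, an integration by parts and the inequality
$\min(d,\varepsilon)\le\sqrt{\varepsilon d}$ yield
\[
\int_{\{d<\varepsilon\}}u^2\,dx=-\int_\Omega\min(d,\varepsilon)\div(u^2N)\,dx
\le C\sqrt\varepsilon\int_\Omega\big(d\,|\nabla u|^2+u^2\big)\,dx.
\]
So the set $\{u\in V:\|u\|_{L^2(\Omega)}\le1\}$ is bounded in
$H^1_{\mathrm{loc}}(\Omega)$, and its elements have uniformly small $L^2$ norm near
$\p\Omega$. By Rellich's theorem it is precompact in $L^2(\Omega)$. This is
impossible, since $\dim V=\infty$.
\end{proof}

We now assume the hypotheses of Theorem \ref{thm_main} and put
$g=\gamma_1-\gamma_2$. Lemma \ref{lem_boundary} also holds with $\gamma_1$ and
$\gamma_2$ interchanged. If $g(p)\ne0$ at some $p\in\widetilde F$, then $\pm g\ge cd$
near $p$ for one choice of sign, which is excluded. Hence $g=0$ on all of
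$\p\Omega$. In case (i), if $\p_\nu g(p)\ne0$ at some $p\in\widetilde F$, then
integration along the normals again gives $\pm g\ge cd$ near $p$. Thus, in both
cases,
\begin{equation}\label{eq_Cauchy}
\gamma_1=\gamma_2,\qquad\p_\nu\gamma_1=\p_\nu\gamma_2\quad\text{on }\p\Omega.
\end{equation}
Lemma \ref{lem_approx} now provides functions $m_1,m_2$ satisfying \eqref{eq_m}.

\subsection{Recovery of the conductivity}

Consider the continuous linear functional on $H^1(\Omega)$ given by
\[
Q(\psi)=\int_\Omega\Big(\frac14\big(|A_1|^2-|A_2|^2\big)\psi
-\frac12(A_1-A_2)\cdot\nabla\psi\Big)\,dx.
\]
It is the weak form of the difference of the potentials
$\gamma_j^{-1/2}\Delta\gamma_j^{1/2}$. Since
\[
\gamma_j|\nabla(\gamma_j^{-1/2}a)|^2
=|\nabla a|^2-\frac12A_j\cdot\nabla(a^2)+\frac14|A_j|^2a^2,
\]
the identity \eqref{eq_identity} says that $Q(x_n^{2-n})=0$.

By compactness, there is an open ball $B_0$ centered at $x_0$ such that
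$(x-y)\cdot\nu(x)>0$ for all $x\in\p\Omega\setminus\widetilde F$ and $y\in B_0$. Let
$\mathcal C$ be the set of real affine functions on $\R^n$ which are positive on
$\overline\Omega$. It is an open convex subset of $\R^{n+1}$. Let
$\mathcal U\subset\mathcal C$ be the open subset consisting of those functions
which take both signs in $B_0$. It is nonempty, because some hyperplane through
$x_0$ misses the closed convex hull of $\Omega$.

Given $\ell\in\mathcal U$, choose $y\in B_0$ with $\ell(y)=0$, and Euclidean
coordinates centered at $y$ in which $\ell$ is a positive multiple of $x_n$.
Proposition \ref{prop_identity} applies in these coordinates, and gives
\begin{equation}\label{eq_ell}
Q(\ell^{2-n})=0.
\end{equation}
The left hand side is real analytic in $\ell\in\mathcal C$, since it extends
holomorphically to the complex affine functions with positive real part on
$\overline\Omega$. As $\mathcal C$ is connected, \eqref{eq_ell} holds for every
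$\ell\in\mathcal C$. In particular,
\[
Q\big((1+\xi\cdot x)^{2-n}\big)=0\quad\text{for all small }\xi\in\R^n.
\]
Because $n\ge3$, the derivative $\p_\xi^\alpha(1+\xi\cdot x)^{2-n}$ at $\xi=0$ is a
nonzero multiple of $x^\alpha$, for every multi-index $\alpha$. So $Q$ vanishes on
polynomials. These are dense in $H^1(\Omega)$, and therefore $Q=0$.

Finally, let $b=\log\gamma_1-\log\gamma_2$ and $\psi=(\gamma_1\gamma_2)^{1/2}b$. Then
$\nabla b=A_1-A_2$ and
$\nabla\psi=(\gamma_1\gamma_2)^{1/2}\nabla b+\frac12\psi(A_1+A_2)$, so
\[
0=Q(\psi)=-\frac12\int_\Omega(\gamma_1\gamma_2)^{1/2}|\nabla b|^2\,dx.
\]
Since $b=0$ on $\p\Omega$, we conclude that $b=0$ in $\Omega$. This proves Theorem
\ref{thm_main}. \qed

\appendix

\section{Approximation estimates}\label{app}

We use two standard facts on Sobolev spaces, both valid on bounded $C^2$ domains.
\begin{itemize}
\item[(a)] A function $u\in H^1(\Omega)$ belongs to $H^{3/2}(\Omega)$ if and only if
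$|\nabla u(x)-\nabla u(y)|^2|x-y|^{-n-1}$ is integrable over $\Omega\times\Omega$,
see \cite[Theorem 1.4.3.1]{Gr}.
\item[(b)] (Hardy's inequality.) If $3/2<s<2$, $u\in H^s(\Omega)$ and $u=\p_\nu u=0$
on $\p\Omega$, then $d^{-s}u$ and $d^{1-s}\nabla u$ belong to $L^2(\Omega)$, see
\cite[Corollary 1.5.1.6 and Theorem 1.4.4.4]{Gr}.
\end{itemize}

\begin{lem}\label{lem_approx}
Let $\gamma_1,\gamma_2$ be conductivities with the regularity in \emph{(i)} or
\emph{(ii)} of Theorem \ref{thm_main}, satisfying \eqref{eq_Cauchy}. Then there are
real functions $m_1,m_2\in H^2(\Omega)$ satisfying \eqref{eq_m}.
\end{lem}

\begin{proof}
Let $\mu_j=\gamma_j^{-1/2}$. Its gradient is the product of $\nabla\gamma_j$ and a
Lipschitz function, so $\mu_j\in H^{3/2}(\Omega)$ by (a). Extend $\mu_j$ to a real
function in $H^{3/2}(\R^n)$, and let $\mu_{j,\tau}$ be obtained by truncating its
Fourier transform to $\{|\xi|\le\tau\}$. Plancherel's theorem and dominated
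convergence give
\begin{equation}\label{eq_trunc}
\tau^2\|\mu_{j,\tau}-\mu_j\|_{L^2}+\tau\|\mu_{j,\tau}-\mu_j\|_{H^1}
+\|\mu_{j,\tau}\|_{H^2}=o(\tau^{1/2}).
\end{equation}

It remains to make the two approximations equal near $\p\Omega$. Set
\[
S_\tau=\{x\in\Omega:d(x)<1/\tau\},\qquad
[u]_\tau=\tau^2\|u\|_{L^2(S_\tau)}+\tau\|\nabla u\|_{L^2(S_\tau)}.
\]
We claim that $g=\gamma_1-\gamma_2$ satisfies $[g]_\tau=o(\tau^{1/2})$. In case (i),
$g$ and $\nabla g$ are continuous and vanish on $\p\Omega$. Thus
$\tau|g|+|\nabla g|=o(1)$ uniformly on $S_\tau$, a set of measure $O(1/\tau)$, and
the claim follows. In case (ii), (b) gives $[g]_\tau=O(\tau^{1/2-\delta})$.

Since $|\mu_1-\mu_2|\le C|g|$ and $|\nabla(\mu_1-\mu_2)|\le C(|g|+|\nabla g|)$, we
also have $[\mu_1-\mu_2]_\tau=o(\tau^{1/2})$. By \eqref{eq_trunc}, the function
$\beta_\tau=\mu_{1,\tau}-\mu_{2,\tau}$ then satisfies
$[\beta_\tau]_\tau+\|\beta_\tau\|_{H^2}=o(\tau^{1/2})$. Choose a real
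$\chi\in C_0^\infty((-1,1))$ equal to $1$ near $0$, and define
\[
m_1=\mu_{1,\tau}-\chi(\tau d)\beta_\tau,\qquad m_2=\mu_{2,\tau}.
\]
Then $m_1=m_2$ near $\p\Omega$. For large $\tau$, the cutoff $\chi(\tau d)$ is $C^2$,
vanishes in $\Omega\setminus S_\tau$, and has derivatives of order $k\le2$ of size
$O(\tau^k)$. By Leibniz's rule,
\[
\|\chi(\tau d)\beta_\tau\|_{H^2(\Omega)}+\tau\|\chi(\tau d)\beta_\tau\|_{H^1(\Omega)}
\le C\big([\beta_\tau]_\tau+\|\beta_\tau\|_{H^2}\big)=o(\tau^{1/2}).
\]
Together with \eqref{eq_trunc}, this proves \eqref{eq_m}.
\end{proof}

\end{document}
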